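\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The worst single hashing scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a hash table with $M$ cells, filled by open addressing, where the first probe of a key is uniformly distributed and determines all the later probes. Knuth asked whether the most expensive of these single hashing schemes is the one that sends every colliding key through the cells in one fixed order. We answer this question for every table size and every number $N$ of stored keys. That scheme maximizes the mean cost of a successful search in all cases except $N=3$ with $M\ge4$, and $N=4$ with $M\ge16$, where it does not. For a full table it is the only maximizer, up to a relabelling of the cells. The proof compares the schemes conditionally on the number of distinct hash values. For unsuccessful searches, the same comparison applies, with an error smaller than $NM^{-N}$, to every open addressing method with a uniform first probe.
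\end{abstract}

\section{Introduction}

Fix an integer $M\ge3$, and call the elements of $[M]=\{1,\dots,M\}$ \emph{cells}. A \emph{single hashing scheme} is a family $\sigma=(\sigma_h)_{h\in[M]}$ of orderings of $[M]$ such that $\sigma_h$ begins with $h$. Keys arrive one at a time, with independent \emph{hash values} $h_1,h_2,\dots$, uniformly distributed on $[M]$. The $i^{\text{th}}$ key probes the cells in the order $\sigma_{h_i}$ and occupies the first empty one. We denote by $S_N$ the set of cells occupied by the first $N$ keys. Linear probing, studied by Peterson \cite{Peterson} and Knuth \cite{Knuth63}, is the scheme $\sigma_h=(h,h+1,h+2,\dots)$, with addition modulo $M$.

Two costs are attached to a scheme. For $0\le N\le M-1$, let $C'_N(\sigma)$ be the expected number of probes made by key $N+1$. This is also the mean cost of an \emph{unsuccessful search} in a table holding $N$ keys. Retrieving a stored key repeats the probes that inserted it, so the mean cost of a \emph{successful search} is
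\begin{equation}\label{eq:CN}
 C_N(\sigma)=\frac1N\sum_{n=0}^{N-1}C'_n(\sigma),\qquad 1\le N\le M.
\end{equation}

Most of the extremal theory of open addressing concerns the smallest possible costs. Ullman \cite{Ullman} conjectured that uniformly random probe sequences are optimal, and Yao \cite{Yao} proved this asymptotically for successful searches. Farach-Colton, Krapivin and Kuszmaul \cite{FKK} disproved a related conjecture of Yao. Lower bounds specific to single hashing are due to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. In the opposite direction, Guo, Pettie and Wan \cite{GPW} showed that $C'_N=O((1-N/M)^{-2})$ for the schemes in which every $\sigma_h$ is a translate of one fixed sequence.

General schemes can be much more expensive. Define the \emph{common overflow scheme} $\sigma^\star$ by
\[
 \sigma^\star_h=(h,1,2,\dots,h-1,h+1,\dots,M).
\]
Its analysis is Exercise 6.4--46 in Knuth's \emph{The Art of Computer Programming} \cite{Knuth}, where the cells are numbered from $0$. One has
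\begin{equation}\label{eq:star}
 C'_N(\sigma^\star)=1+\frac{N^2}{M}-(N-1)\Big(1-\frac NM\Big)\Big(\Big(1+\frac1M\Big)^N-1\Big),
\end{equation}
and therefore $C_M(\sigma^\star)=(\mathrm e-\frac52)M+O(1)$. Exercise 6.4--61 of the same book, posed there as a research problem, asks whether $\sigma^\star$ is the worst of all single hashing schemes. We know of no earlier solution, and of no earlier upper bound for the whole class other than the trivial one, $C'_N\le1+N^2/M$. The question can be asked for either cost and for each pair $(M,N)$. Our first result answers all these versions.

\begin{theorem}[The worst single hashing scheme]\label{thm:main}
Let $M\ge3$.
\begin{enumerate}[label=(\alph*)]
\item Let $0\le N\le M-1$. The scheme $\sigma^\star$ maximizes $C'_N$ among all single hashing schemes, except when $N=2$ and $M\ge4$.
\item Let $1\le N\le M$. The scheme $\sigma^\star$ maximizes $C_N$ among all single hashing schemes, except when $N=3$ and $M\ge4$, or $N=4$ and $M\ge16$.
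\item The maximizers of $C_M$ are exactly the schemes obtained from $\sigma^\star$ by relabelling the cells.
\end{enumerate}
In each of the excepted cases, some scheme has a strictly larger cost than $\sigma^\star$.
\end{theorem}

The proof of Theorem \ref{thm:main} is completed in Section \ref{S:proof}.

The central inequality uses very little about the way in which collisions are resolved. It still holds when the colliding keys are placed by an adversary who knows all the hash values in advance. This leads to our second result.

\begin{theorem}[Arbitrary resolution of collisions]\label{thm:general}
Let $1\le N\le M-1$, and let $S$ be any random $N$-element subset of $[M]$ which contains $h_1,\dots,h_N$. Let $\tau$ be a random ordering of $[M]$, independent of $S$, whose first entry is uniformly distributed. Then the expected position in $\tau$ of the first cell outside $S$ is at most
\[
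 C'_N(\sigma^\star)+\frac{(N-1)(M-N)}{M^{N+1}}.
\]
\end{theorem}

Theorem \ref{thm:general} is proved in Section \ref{S:comparison}. It covers every open addressing method in which the keys have independent and identically distributed probe sequences with a uniform first entry, and each key takes the first empty cell of its sequence.

It would be natural to look for a coupling in which $\sigma^\star$ always makes more probes than $\sigma$. No such coupling exists in general, as the following example shows.

\begin{example}[Schemes made of blocks]\label{ex:blocks}
Let $2\le N<M$, with $N$ dividing $M$. Split $[M]$ into blocks of size $N$, and let each $\sigma_h$ list the block of $h$ first. Key $N+1$ makes $N+1$ probes exactly when $h_1,\dots,h_{N+1}$ lie in one block, and this has probability $(N/M)^N$. By Lemma \ref{lem:star} below, the same number of probes under $\sigma^\star$ has probability
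\[
 \Big(\frac NM\Big)^N-\Big(1-\frac NM\Big)\Big(\frac{N-1}M\Big)^N .
\]
Hence the number of probes under $\sigma^\star$ is not stochastically the largest. \hfill$\square$
\end{example}

Our approach is to write the cost as a number of ordered pairs of occupied cells. The difficult pairs consist of a cell that is a hash value and a cell that is not, because the second cell is selected by the scheme. Such pairs can be grouped two by two, using two \emph{different} hash values, and then bounded by removing one hash value and averaging over it. Removing a key is a familiar device in the analysis of hashing; see \cite{Simple} for a recent use in linear probing. The grouping is impossible when all the keys have the same hash value, and this event is the source of all the exceptions in Theorem \ref{thm:main}.

The paper has the following structure. Section \ref{S:prefix} introduces the pairs and computes their number for $\sigma^\star$. Section \ref{S:comparison} contains the central inequality. In Section \ref{S:one} we show that, for $N\ge3$, the slack in that inequality pays for the event that all hash values coincide. Section \ref{S:success} turns to successful searches, and Section \ref{S:open} lists some open problems.

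\section{Occupied prefixes and the common overflow scheme}\label{S:prefix}

Fix a scheme $\sigma$. For $S\subsetneq[M]$ and $h\in[M]$, let $P_h(S)$ be the set of entries of $\sigma_h$ which precede its first entry outside $S$. In particular, $P_h(S)$ is empty if $h\notin S$, and contains $h$ otherwise. When $S$ is clear from the context, we write $h\to c$ for $c\in P_h(S)$. Define
\[
 Q(S)=\sum_{h\in S}|P_h(S)|=\#\{(h,c)\in S\times S:\ h\to c\}.
\]
A new key with hash value $h$ makes $1+|P_h(S)|$ probes, so
\begin{equation}\label{eq:cost}
 C'_N(\sigma)=1+\frac1M\,\E Q(S_N).
\end{equation}
Objects associated with $\sigma^\star$ carry a star, and we set
\[
 \Delta_N=\E Q^\star(S_N^\star)-\E Q(S_N)=M\big(C'_N(\sigma^\star)-C'_N(\sigma)\big).
\]
Clearly $\Delta_0=\Delta_1=0$.

Let $1\le N\le M-1$. Put $Y=\{h_1,\dots,h_N\}$ and $D=|Y|$. Every hash value is probed, so $Y\subseteq S_N$. We call the $N-D$ elements of $S_N\setminus Y$ the \emph{overflow cells}. Given $D=d$, the set $Y$ is uniformly distributed among the $d$-element subsets of $[M]$. For $1\le d\le N$, and with $K=N-d$, define
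\begin{equation}\label{eq:Phi}
 \Phi(d)=NK+d+\frac{d(N-1)(K+1)}{M-d+1}=N^2-\frac{(N-1)(M-N)\,d}{M-d+1}.
\end{equation}

The next lemma is a conditional form of \eqref{eq:star}.

\begin{lemma}[The common overflow scheme]\label{lem:star}
Under $\sigma^\star$, the overflow cells are the $N-D$ smallest cells outside $Y$. Moreover, $\E[Q^\star(S_N^\star)\mid D=d]=\Phi(d)$.
\end{lemma}

\begin{proof}
The first claim follows by induction on $N$. If the new hash value is an empty cell, then this cell joins $Y$ and the overflow cells do not change. Otherwise the smallest empty cell becomes an overflow cell, and the new hash value joins $Y$ if it was not already there. Both changes preserve the claim.

Condition on $D=d$. The smallest empty cell $x$ is then the $(K+1)^{\text{st}}$ cell outside $Y$. Let $y$ be the number of elements of $Y$ below $x$, so that $x-1=K+y$. For every occupied $h$ we have $P^\star_h=\{h\}\cup[x-1]$. Hence
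\[
 Q^\star(S^\star_N)=N(K+y)+(d-y)=NK+d+(N-1)y .
\]
The $M-d$ cells outside $Y$ cut $Y$ into $M-d+1$ possibly empty runs, whose lengths are exchangeable. Since $y$ is the total length of the first $K+1$ runs, its mean is $d(K+1)/(M-d+1)$.
\end{proof}

To recover \eqref{eq:star}, consider a partition of the $N$ keys into $d$ classes. It is induced by $M(M-1)\cdots(M-d+1)$ sequences of hash values. With $M+1$ cells, this number is multiplied by $(M+1)/(M-d+1)$. Summing over the partitions gives $\E[D/(M-D+1)]=(1+1/M)^N-1$, and it remains to use \eqref{eq:cost} and \eqref{eq:Phi}.

\section{Comparison for a given number of hash values}\label{S:comparison}

Let $2\le d\le N\le M-1$ and $K=N-d$. Consider disjoint sets $Y,O\subset[M]$ with $|Y|=d$ and $|O|=K$, and let the relation $\to$ refer to $S=Y\cup O$. Define
\begin{align*}
 W&=\#\{(h,h')\in O\times O:\ h\not\to h'\},\\
 Z&=\#\{(h,g,g')\in O\times Y\times Y:\ g\ne g',\ g'\not\to h\text{ and }h\not\to g\}.
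\end{align*}
We call $\ell=W+Z/(d-1)\ge0$ the \emph{slack} of the pair $(Y,O)$.

\begin{proposition}[The central inequality]\label{prop:central}
Let $Y$ be a uniformly distributed $d$-element subset of $[M]$, where $2\le d\le N$, and let $O$ be any random $K$-element subset of $[M]\setminus Y$. Then, for every scheme $\sigma$,
\[
 \E Q(Y\cup O)\le\Phi(d)-\E\ell .
\]
\end{proposition}

\begin{proof}
The law of $(Y,O)$ is a mixture of laws under which $Y$ is uniform and $O$ is a function of $Y$. We may therefore assume that $O=O(Y)$. Define
\begin{align*}
 U&=\#\{(g,g')\in Y\times Y:\ g\ne g',\ g'\to g\},\\
 V&=\#\{(h,g,g')\in O\times Y\times Y:\ g\ne g',\ g'\to h\text{ and }h\to g\}.
\end{align*}
The pairs in $O\times O$ contribute $K^2-W$ to $Q(S)$, and those in $Y\times Y$ contribute $d+U$. The remaining pairs contribute
\[
 \sum_{h\in O}\sum_{g\in Y}\big(\one_{\{h\to g\}}+\one_{\{g\to h\}}\big)
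 =\frac1{d-1}\sum_{h\in O}\ \sum_{\substack{g,g'\in Y\\ g\ne g'}}\big(\one_{\{h\to g\}}+\one_{\{g'\to h\}}\big)
 =dK+\frac{V-Z}{d-1}.
\]
The last step holds because a sum of two indicators equals $1$, plus $1$ if both events occur, minus $1$ if neither does. Consequently,
\begin{equation}\label{eq:identity}
 Q(S)=NK+d+U+\frac V{d-1}-\ell .
\end{equation}

We now bound the sums of $U$ and $V$ over all $Y$. In both counts, we first choose the set $Y'=Y\setminus\{g\}$ and the cell $g'\in Y'$. There are $(d-1)\binom M{d-1}$ such choices. Fix one of them, and let $c_1,c_2,\dots$ be the entries of $\sigma_{g'}$ outside $Y'$, in order. The cell $g\notin Y'$ then determines $Y$, $O$ and $S$. For every $g$, the set $S\setminus Y'=O\cup\{g\}$ has exactly $K+1$ elements.

If $g'\to g$, then $g\in\{c_1,\dots,c_{K+1}\}$. So at most $K+1$ values of $g$ contribute to $U$.

Suppose next that $h\in O$, $g'\to h$ and $h\to g$. The relation $g'\to h$ forces $h=c_i$ for some $i\le K+1$. We distinguish two cases.
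\begin{enumerate}[label=(\roman*)]
\item If $i\le K$, we use $h\to g$. It places $g$ among the first $K+1$ entries of $\sigma_h$ outside $Y'$. The first of these is $h$ itself, which leaves at most $K$ values of $g$ for each $i$.
\item If $i=K+1$, then $\{c_1,\dots,c_{K+1}\}=O\cup\{g\}$. Hence $g\in\{c_1,\dots,c_K\}$.
\end{enumerate}
So at most $K(K+1)$ pairs $(h,g)$ contribute to $V$.

Since $\binom M{d-1}/\binom Md=d/(M-d+1)$, we obtain
\[
 \E U\le\frac{d(d-1)(K+1)}{M-d+1}
 \qquad\text{and}\qquad
 \frac{\E V}{d-1}\le\frac{dK(K+1)}{M-d+1}.
\]
Inserting these bounds into \eqref{eq:identity}, and using $d-1+K=N-1$, gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For each $h$, let $\sigma_h$ have the law of $\tau$ conditioned to begin with $h$, and take the family $(\sigma_h)_h$ independent of $(S,h_1,\dots,h_N)$. The expected position in the statement equals $1+\E Q(S)/M$, where $Q$ refers to this random scheme. We condition on the scheme. For $d\ge2$, Proposition \ref{prop:central} gives $\E[Q(S)\mid D=d]\le\Phi(d)$. On the event $\{D=1\}$, which has probability $M^{1-N}$, we use
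\[
 Q(S)\le N^2=\Phi(1)+\frac{(N-1)(M-N)}M .
\]
The result now follows from Lemma \ref{lem:star} and \eqref{eq:cost}.
\end{proof}

\section{Tables with only one hash value}\label{S:one}

In this section we remove the error term of Theorem \ref{thm:general} for single hashing schemes. Fix a scheme $\sigma$ and an integer $3\le N\le M-1$. For a sequence $\omega\in[M]^N$ of hash values with $D(\omega)\ge2$, let $\ell(\omega)$ be the slack of the pair $(Y,S_N\setminus Y)$ produced by $\omega$.

\begin{proposition}[Three or more keys]\label{prop:three}
For $3\le N\le M-1$ we have
\[
 M^N\Delta_N\ \ge\sum_{\omega:\,D(\omega)\ge3}\ell(\omega)\ \ge\ 0 .
\]
\end{proposition}

We need some more notation. Let $f(h)$ be the second entry of $\sigma_h$, and let $A_h$ be the set of its first $N$ entries. If all the keys have hash value $h$, then $S_N=A_h$. Note also that $P_h(S)\subseteq A_h$ whenever $|S|=N$. For an $N$-element set $A$, define
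\[
 \delta_h(A)=N-|P_h(A)|\quad(h\in A),\qquad
 \delta(A)=\sum_{h\in A}\delta_h(A)=N^2-Q(A),
\]
and put $e(A)=N-1-\delta(A)$. We say that $h$ is an \emph{owner} of $A$ if $A_h=A$, or equivalently if $h\in A$ and $\delta_h(A)=0$. Each cell owns exactly one set. If $n(A)$ denotes the number of owners of $A$, then
\begin{equation}\label{eq:owners}
 e(A)+1=N-\delta(A)\le n(A)\le N .
\end{equation}
The set $A$ is called \emph{heavy} if $e(A)\ge1$, that is, if $\delta(A)\le N-2$. By \eqref{eq:owners}, a heavy set has at least two owners. It is also closed under $f$, because $h\in A$ and $f(h)\notin A$ would give $\delta_h(A)=N-1$.

\begin{lemma}[Disjoint heavy sets]\label{lem:disjoint}
Let $A$ and $A'$ be disjoint heavy sets, and let $b$ be an owner of $A'$. There are $N$ sequences $\omega$ with $\ell(\omega)\ge1$ in which $b$ occurs once and some other value occurs $N-1$ times.
\end{lemma}

\begin{lemma}[Intersecting heavy sets]\label{lem:meeting}
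If $\mathcal F$ is a family of pairwise intersecting heavy sets, then $\sum_{A\in\mathcal F}e(A)\le N-1$.
\end{lemma}

We first explain how the proposition follows from the two lemmas.

\begin{proof}[Proof of Proposition \ref{prop:three}]
By \eqref{eq:Phi}, the $M$ constant sequences satisfy
\[
 \sum_{h\in[M]}\big(Q(A_h)-\Phi(1)\big)=\sum_{h\in[M]}e(A_h)-N(N-1)
 \le\sum_{A\text{ heavy}}n(A)e(A)-N(N-1).
\]
For the other sequences we apply Proposition \ref{prop:central}, conditionally on $D$. Together with Lemma \ref{lem:star}, this gives
\begin{equation}\label{eq:balance}
 M^N\Delta_N\ \ge\sum_{\omega:\,D(\omega)\ge2}\ell(\omega)+N(N-1)-\sum_{A\text{ heavy}}n(A)e(A).
\end{equation}
Let $\mathcal F$ be the family of those heavy sets which intersect every heavy set. By Lemma \ref{lem:meeting} and \eqref{eq:owners}, they contribute at most $N(N-1)$ to the last sum.

Lemma \ref{lem:disjoint} applies to each owner $b$ of each heavy set $A'\notin\mathcal F$. Since $N-1\ge2$, a sequence supplied by that lemma determines $b$, and hence $A'=A_b$. No sequence is therefore used twice, and
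\[
 \sum_{\omega:\,D(\omega)=2}\ell(\omega)\ \ge\sum_{A'\text{ heavy},\,A'\notin\mathcal F}N\,n(A')
 \ \ge\sum_{A'\text{ heavy},\,A'\notin\mathcal F}n(A')e(A').
\]
The claim follows from \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:disjoint}]
Whatever the occupied set of size $N$, we have $b\not\to h$ for all $h\in A$, because $A_b=A'$ is disjoint from $A$. Take an owner $a$ of $A$. Let $c$ be the $N^{\text{th}}$ entry of $\sigma_a$, and let $T=A\setminus\{c\}$ be the set of its first $N-1$ entries.

Consider the $N$ sequences in which $b$ occurs once and $a$ occurs $N-1$ times. They all produce $Y=\{a,b\}$ and $S_N=T\cup\{b\}$, so they have the same slack, which is an integer. If it is positive, we are done.

Suppose that it is zero, and let $h\in O=T\setminus\{a\}$. From $W=0$ we get $h\to h'$ for all $h'\in O$. From $Z=0$ and $b\not\to h$ we get $h\to a$. Since $c\notin S_N$, it follows that
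\begin{equation}\label{eq:before}
 \text{all the cells of $T$ precede $c$ in $\sigma_h$.}
\end{equation}
This is also true for $h=a$, so it holds for every $h\in T$.

Now consider any of the $N$ sequences in which $b$ occurs once and $c$ occurs $N-1$ times. Let $h=f(c)$, which belongs to $T$ because $A$ is closed under $f$. The second key with hash value $c$ probes $h$, so $h$ is an overflow cell. The occupied set contains the two cells $b,c\notin T$, and hence it does not contain all of $T$. By \eqref{eq:before}, we have $h\not\to c$. Since also $b\not\to h$, the triple $(h,c,b)$ is counted by $Z$, and the slack is at least $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:meeting}]
Let $r=|\mathcal F|$. We may assume that $r\ge2$. Suppose first that any two members of $\mathcal F$ have $N-1$ cells in common. Then their union has at most $N+r-1$ cells, and \eqref{eq:owners} gives
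\[
 \sum_{A\in\mathcal F}e(A)\le\sum_{A\in\mathcal F}\big(n(A)-1\big)\le(N+r-1)-r=N-1 .
\]

Suppose instead that there are $A,A'\in\mathcal F$ whose intersection $I$ has $i\le N-2$ elements. The set $I$ is nonempty and closed under $f$, so $i\ge2$ and $N\ge4$. For $h\in I$, the sets $P_h(A)$ and $P_h(A')$ are initial segments of $\sigma_h$, and the shorter one is contained in $I$. Hence one of $\delta_h(A)$ and $\delta_h(A')$ is at least $N-i$. It follows that
\[
 2(N-2)\ge\delta(A)+\delta(A')\ge\sum_{h\in I}\big(\delta_h(A)+\delta_h(A')\big)\ge i(N-i)\ge2(N-2).
\]
All these inequalities are therefore equalities, which implies that
\begin{equation}\label{eq:tight}
 \delta(A)=\delta(A')=N-2,\quad\text{and every cell of $A\cup A'$ owns $A$ or $A'$.}
\end{equation}
Assume that $\mathcal F$ has a third member $A''$. It has at least two owners, and by \eqref{eq:tight} they lie outside $A$. Thus $|A\cap A''|\le N-2$, and \eqref{eq:tight} also holds for the pair $A,A''$. Every cell of $A$ then owns one of $A,A'$ and one of $A,A''$, so it owns $A$. This gives $\delta(A)=0$, a contradiction. We conclude that $r=2$, and that $e(A)+e(A')=2\le N-1$.
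\end{proof}

\section{Successful searches}\label{S:success}

By \eqref{eq:CN}, we have
\begin{equation}\label{eq:sum}
 MN\big(C_N(\sigma^\star)-C_N(\sigma)\big)=\sum_{n=0}^{N-1}\Delta_n ,
\end{equation}
and we know by now that $\Delta_2$ is the only term which can be negative. Call a cell $a$ \emph{paired} if $f(f(a))=a$, and let $t$ be the number of paired cells. This number is even, and for $\sigma^\star$ it equals $2$.

\subsection{Two keys and four keys}

\begin{lemma}\label{lem:twofour}
We have $M^2\Delta_2=2-t$. If $M\ge6$, then $\Delta_2+\Delta_4\ge0$.
\end{lemma}

\begin{proof}
Two distinct hash values $a,b$ give $Q(S_2)=2+\one_{\{f(a)=b\}}+\one_{\{f(b)=a\}}$, and the sum of this quantity over $a\ne b$ does not depend on $\sigma$. Two hash values equal to $a$ give $Q(S_2)=3+\one_{\{a\text{ is paired}\}}$. This proves the first claim.

For the second claim we may assume that $t\ge4$, by Proposition \ref{prop:three}. Choose three cells as follows.
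\begin{enumerate}[label=(\roman*)]
\item The cell $c$ is arbitrary.
\item The cell $a$ is paired, and the set $\{a,a'\}$, where $a'=f(a)$, contains neither $c$ nor $f(c)$. At most one such set is excluded, so there are at least $t-2$ choices.
\item The cell $b$ is not in $\{a,a',c,f(c)\}$, and it is not the first entry of $\sigma_{a'}$ outside $\{a,a',c\}$. There are at least $M-5$ choices.
\end{enumerate}
Each of the $12$ orderings of $(a,a,b,c)$ produces $Y=\{a,b,c\}$ and the single overflow cell $a'$. We have $c\not\to a'$ because $f(c)$ is empty, and $a'\not\to b$ by (iii). The triple $(a',b,c)$ is thus counted by $Z$, and it adds $1/2$ to the slack. Proposition \ref{prop:three} now yields
\[
 M^4\Delta_4\ge6M(t-2)(M-5)\ge M^2(t-2)=-M^4\Delta_2 .\qedhere
\]
\end{proof}

\subsection{Three keys}

In this subsection $N=3$, so that $A_h=\{h,f(h),s(h)\}$, where $s(h)$ is the third entry of $\sigma_h$. For a set $S$ of three cells, let
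\[
 q(S)=\sum_{h\in S}\big(\one_{\{f(h)\in S\}}+\one_{\{A_h=S\}}\big).
\]
This equals $Q(S)-3$ when $M\ge4$, and it equals $6$ when $M=3$. Let $B_a=A_{f(a)}$ if $a$ is paired, and let $B_a=\{a,f(a),f(f(a))\}$ otherwise. Finally, define
\[
 w(a)=\#\{h:f(h)=a\},\qquad v(a)=\#\{h\ne a:\{a,f(a)\}\subset A_h\},
\]
\[
 z(a)=3w(a)^2+3v(a)+3q(A_a)+q(B_a).
\]

\begin{lemma}[An exact formula]\label{lem:formula}
For every $M\ge3$ and every scheme,
\[
 M^3\,\E q(S_3)=9M^2-6M+3t(M-4)+\sum_{a\in[M]}z(a).
\]
\end{lemma}

\begin{proof}
We sum $q(S_3)$ over the $M^3$ sequences of hash values. Those with three distinct values contribute $6\sum_Sq(S)=6\big(M(M-2)+M\big)=6M(M-1)$.

Now fix the repeated value $a$. The sequences $(a,a,a)$, $(a,f(a),a)$ and $(f(a),a,a)$ produce $A_a$, and the sequence $(a,a,f(a))$ produces $B_a$. For $b\notin\{a,f(a)\}$, the three orderings of $(a,a,b)$ produce $S=\{a,f(a),b\}$. Let us sum $q(S)$ over these $b$, writing $\varepsilon(a)$ for the indicator that $a$ is paired. The terms $\one_{\{A_h=S\}}$ give $1+v(a)$. The terms $\one_{\{f(h)\in S\}}$ with $h=a$, $h=f(a)$ and $h=b$ give respectively
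\[
 M-2,\qquad 1+(M-3)\varepsilon(a),\qquad w(a)+w(f(a))-1-\varepsilon(a).
\]
Since $\sum_aw(a)=M$ and $\sum_aw(f(a))=\sum_aw(a)^2$, the total over $a$ and $b$ is
\[
 M^2+t(M-4)+\sum_a\big(w(a)^2+v(a)\big).
\]
Multiplying by $3$ and adding the previous contributions proves the formula.
\end{proof}

For $\sigma^\star$, the left-hand side in Lemma \ref{lem:formula} is $12M^2+16M+6$. This follows from \eqref{eq:star} when $M\ge4$, and it is true for every scheme when $M=3$. Proposition \ref{prop:three} therefore shows that
\begin{equation}\label{eq:zbound}
 \sum_{a\in[M]}z(a)\le3M^2+22M+6-3t(M-4)\qquad(M\ge3),
\end{equation}
with equality when $M=3$. Combining Lemmas \ref{lem:twofour} and \ref{lem:formula}, we also get, for $M\ge4$,
\begin{equation}\label{eq:J}
 M^3(\Delta_2+\Delta_3)=3M^2+24M+6-J,\qquad\text{where } J=t(4M-12)+\sum_{a\in[M]}z(a).
\end{equation}

\begin{proposition}[The threshold for $C_4$]\label{prop:fifteen}
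If $4\le M\le15$, then $\Delta_2+\Delta_3\ge0$ for every scheme, and the inequality is strict when all the cells are paired. If $M\ge16$, then $\Delta_2+\Delta_3<0$ for some scheme.
\end{proposition}

\begin{proof}
Consider the connected components of the graph with edges $\{h,f(h)\}$. A component $H$ has at least two cells, and its number $t_H$ of paired cells is $0$ or $2$. We have $J=\sum_HJ_H$, where $J_H=t_H(4M-12)+\sum_{a\in H}z(a)$. Note that for $a\in H$, all the cells counted by $v(a)$ lie in $H$. Note also that if $h\in H$ and $s(h)\notin H$, then
\begin{equation}\label{eq:outside}
 q(A_h)=2+\one_{\{h\text{ is paired}\}}\big(1+\one_{\{s(f(h))=s(h)\}}\big).
\end{equation}

If $|H|=2$, then $w(a)=v(a)=1$ for $a\in H$, and \eqref{eq:outside} gives $z(a)\le22$. Hence
\begin{equation}\label{eq:pair}
 J_H\le8M+20,
\end{equation}
with equality when the two cells have the same third entry.

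Suppose that $|H|=m\ge3$. Whenever $h\in H$ and $s(h)\notin H$, replace $s(h)$ by a cell of $H\setminus\{h,f(h)\}$. If both paired cells of $H$ need a replacement, use the same cell for the two of them. For $a\in H$, this leaves $w(a)$ unchanged and does not decrease $v(a)$. It does not decrease $q(A_a)$ or $q(B_a)$ either. Indeed, if such a set was contained in $H$, then it is unchanged and none of its nonzero terms is affected. Otherwise it was of the form considered in \eqref{eq:outside}, and the terms counted there are still present after the replacement. The new triples can be completed to a scheme on $H$, and we apply \eqref{eq:zbound} to this table of $m$ cells. If $t_H=2$, we obtain
\begin{equation}\label{eq:large}
 J_H\le8M+3m^2+16m+6 .
\end{equation}
If $t_H=0$, we obtain $J_H\le3m^2+22m+6$, which also implies \eqref{eq:large}.

Let $M\le15$, and let $k$ be the number of components of size $2$. If there is no other component, then $M\le14$, and \eqref{eq:pair} gives $J\le4M^2+10M<3M^2+24M+6$. Otherwise, let there be $x+1$ other components, and put $p=M-2k-3x\ge3$. By convexity, the squares of their sizes sum to at most $p^2+9x$. Adding up \eqref{eq:pair} and \eqref{eq:large}, we get from \eqref{eq:J} that
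\begin{align*}
 M^3(\Delta_2+\Delta_3)&\ge3(M^2-p^2)-8M(x+k)-33x+12k\\
 &=x(M+9p-33)+2k(3p+6-M)\\
 &\ge x(M-6)+2k(15-M).
\end{align*}
This is nonnegative, because $x\ge1$ implies $M\ge6$.

Now let $M\ge16$. If $M$ is even, split the cells into components of size $2$, each with equality in \eqref{eq:pair}. Then $J=4M^2+10M$, and \eqref{eq:J} equals $-(M^2-14M-6)<0$. If $M$ is odd, do the same with $M-3$ of the cells. Let the other three cells list each other first, as in the scheme $\sigma^\star$ on three cells. They form a component with $J_H=8M+81$, by the case of equality in \eqref{eq:zbound}. Hence $J=4M^2+6M+51$, and \eqref{eq:J} equals $-(M-3)(M-15)<0$.
\end{proof}

\subsection{The last empty cell}

The statement on uniqueness comes from the insertion of the last key.

\begin{lemma}\label{lem:last}
If $\Delta_{M-1}=0$, then $\sigma$ is obtained from $\sigma^\star$ by relabelling the cells.
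\end{lemma}

\begin{proof}
Take $N=M-1$. Let $\operatorname{pos}_h(m)$ be the position of $m$ in $\sigma_h$. If $m$ is the only empty cell, then $Q(S_N)$ equals
\[
 R_m=\sum_{h\in[M]}\big(\operatorname{pos}_h(m)-1\big).
\]
Relabel the cells so that $R_1\le\dots\le R_M$. Let $X$ be the largest cell outside $Y$, and put $p_j=\PP(X=j)$. The empty cell lies outside $Y$, so $Q(S_N)\le R_X$. Under $\sigma^\star$ the empty cell is $X$, by Lemma \ref{lem:star}. Since $\sum_mR_m$ does not depend on the scheme, summation by parts gives
\begin{equation}\label{eq:abel}
 \Delta_{M-1}\ge\sum_{j=1}^Mp_j(R^\star_j-R_j)=\sum_{j=1}^{M-1}(p_{j+1}-p_j)\sum_{m=1}^j(R_m-R^\star_m).
\end{equation}
Exchanging the cells $j$ and $j+1$ maps the event $\{X=j\}$ into $\{X=j+1\}$. Its image misses the event $\{Y=[M]\setminus\{j,j+1\}\}$, which has positive probability. Thus $p_{j+1}>p_j$.

For each $h$, the sum $\sum_{m\le j}\operatorname{pos}_h(m)$ is minimal exactly when the cells of $[j]\setminus\{h\}$ come directly after $h$ in $\sigma_h$, as they do in $\sigma^\star_h$. So every inner sum in \eqref{eq:abel} is nonnegative. If $\Delta_{M-1}=0$, they all vanish, and this forces $\sigma_h=\sigma_h^\star$ for every $h$.
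\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{S:proof}

\begin{proof}
(a) We have $\Delta_0=\Delta_1=0$, and $\Delta_N\ge0$ for $N\ge3$ by Proposition \ref{prop:three}. By Lemma \ref{lem:twofour}, we have $\Delta_2<0$ exactly when $t\ge4$. A scheme with $t\ge4$ exists if and only if $M\ge4$.

(b) We use \eqref{eq:sum}. The sum vanishes for $N\le2$. For $N=3$ it equals $\Delta_2$, which was just discussed. The case $N=4$ is Proposition \ref{prop:fifteen}. For $N\ge5$, the term $\Delta_2$ is compensated by $\Delta_3$ if $M=5$ (Proposition \ref{prop:fifteen}), and by $\Delta_4$ if $M\ge6$ (Lemma \ref{lem:twofour}). All the remaining terms are nonnegative.

(c) Relabelling does not change the costs, so by (b) every relabelling of $\sigma^\star$ maximizes $C_M$. Conversely, suppose that $\sum_{n<M}\Delta_n=0$. By Lemma \ref{lem:last}, it suffices to show that $\Delta_{M-1}=0$. This is immediate if $t\le2$, since all the terms are then nonnegative. In particular, it holds for $M=3$. For $M=4$, the value $t=4$ is excluded by the strict inequality in Proposition \ref{prop:fifteen}. For $M\ge5$, the compensation of $\Delta_2$ in the proof of (b) does not use $\Delta_{M-1}$, which must therefore vanish.
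\end{proof}

\begin{remark}[The size of the exceptions]
By Lemma \ref{lem:twofour}, the maximum of $C'_2$ exceeds $C'_2(\sigma^\star)$ by exactly $(2\lfloor M/2\rfloor-2)/M^3$. Since no other $\Delta_n$ is negative, every exception in Theorem \ref{thm:main} has size less than $M^{-2}$.
\end{remark}

\section{Related results and open problems}\label{S:open}

Theorem \ref{thm:main} and formula \eqref{eq:star} give the largest cost of single hashing at any fixed load. If $N/M\to\alpha\in(0,1)$, then
\[
 \frac1M\max_\sigma C'_N(\sigma)\longrightarrow\alpha\big(1-(1-\alpha)\mathrm e^{\alpha}\big).
\]
By Theorem \ref{thm:general}, the limit is unchanged if the probes after the first one may use additional randomness. In contrast, the costs of the translation invariant schemes of \cite{GPW} stay bounded.

We leave two questions open. The first is whether the error term in Theorem \ref{thm:general} can be removed, for $N\ge3$, for all methods with independent and identically distributed probe sequences and a uniform first probe. The argument of Section \ref{S:one} does not apply to them, because it uses the fact that keys with the same hash value follow the same sequence. The second concerns tables whose cells are buckets holding several keys. A hashed bucket need not be full, so the decomposition \eqref{eq:identity} is no longer available, and we do not know whether a common overflow order is still the worst choice.

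\end{document}
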